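\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumitem}
\newcommand{\BD}{\operatorname{bd}}
\newcommand{\BH}{\operatorname{bh}_1}
\newcommand{\CARD}{\operatorname{card}}
\newcommand{\CL}{\operatorname{cl}}
\newcommand{\CONV}{\operatorname{conv}}
\newcommand{\INT}{\operatorname{int}}
\newcommand{\POS}{\operatorname{pos}}
\newcommand{\SH}{\operatorname{sh}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\bS}{{\mathbb{S}}}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{BALL CONVEXITY IN MINKOWSKI SPACES IS DETERMINED BY $n+2$ POINTS}
\author{Claude}
\date{Autonomous unpublished manuscript}


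\begin{abstract}
A closed subset of Euclidean space is an intersection of unit balls if and only if it contains the ball hull of any two of its points. In normed spaces this fails, and ball hulls need not even have a finite Carath\'eodory number. We prove that a finite criterion nevertheless holds for every norm on $\bR^n$: a closed set with interior points is an intersection of balls of radius $1$ if and only if it contains the ball hull of any $n+2$ of its points. For strictly convex norms, $n$ points suffice. Both numbers are best possible for every $n\ge3$. For smooth and strictly convex norms, two points suffice exactly if the unit ball is a generating set. We also answer the four questions on spindle convexity posed by Jahn, Martini and Richter. In particular, every closed set containing the ball hulls of its finite subsets is ball convex if $n\le 3$, whereas this fails for suitable norms if $n\ge4$.
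\end{abstract}

\maketitle

\section{Introduction}

A closed convex set can be recognized from outside, as an intersection of half-spaces, or from inside, by the segments joining its points. Both descriptions have counterparts in a finite dimensional normed space. A set is ball convex if it is an intersection of balls of radius $1$. It is spindle convex if it contains the ball hull of any two of its points, i.e., the intersection of all balls of radius $1$ covering them. For closed subsets of Euclidean space the two notions agree, and much of the theory of ball polyhedra rests on this fact. For other norms they may differ. The present article is concerned with the problem of whether ball convexity can always be recognized from inside by testing a bounded number of points at a time.

To make this precise, Jahn, Martini and Richter \cite[Section~8.1]{JMR} called a set $k$-spindle convex if it contains the ball hull of any $k$ of its points, and $\ast$-spindle convex if this holds for all $k$. They asked the following.
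\begin{enumerate}[label=(Q\arabic*)]
\item Do closed sets have closed $k$-spindle and $\ast$-spindle convex hulls?\label{q1}
\item Does $\ast$-spindle convexity of a closed set imply ball convexity?\label{q2}
\item Is $\ast$-spindle convexity, in any given space, the same as $k$-spindle convexity for some $k$?\label{q3}
\item Can $k$-spindle and $(k+1)$-spindle convexity differ, for each $k\ge 2$?\label{q4}
\end{enumerate}

Our main result (Theorem~\ref{thm_main}) says that, in every $n$-dimensional normed space, the closure of an $(n+2)$-spindle convex set with interior points is ball convex. For strictly convex norms, $n+2$ can be replaced by $n$. So \ref{q2} and \ref{q3} have positive answers for closed sets with interior points, with a bound that depends only on the dimension. Both bounds are attained in every dimension $n\ge3$ (Examples~\ref{ex_poly} and~\ref{ex_strict}), which answers \ref{q4}. The classical two-point criterion holds for a smooth and strictly convex norm if and only if the unit ball is a generating set (Theorem~\ref{thm_gen}). Finally, we show that the topological hypotheses are needed. For arbitrary sets, \ref{q1} and \ref{q3} have negative answers already in dimension three, and \ref{q2} has a positive answer for all norms exactly if $n\le3$ (Examples~\ref{ex_cone} and~\ref{ex_four}).

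Let us describe the earlier work. Spindle convexity goes back to Mayer \cite{May}. Its equivalence with ball convexity for closed sets is proved in \cite[Corollary~3.4]{BLNP} for Euclidean spaces; see \cite{AF} for a recent account of the Euclidean theory. L\'angi, Nasz\'odi and Talata \cite{LNT} obtained the equivalence for arbitrary planar unit balls and for cubes, and they gave a three-dimensional counterexample. They also showed that a ball hull with interior points is the closure of the union of the ball hulls of finite subsets. In \cite[Theorem~2]{JMR} this was extended to ball hulls of dimension $0$, $1$ and $n-1$. Those two results give no bound on the size of the subsets.

Bounds are known if the unit ball is a generating set in the sense of Polovinkin and Balashov \cite{BP}. Then ball hulls obey Carath\'eodory's theorem with $n+1$ points, as was shown by Karasev \cite{Kar}. The generating sets include ellipsoids, planar bodies and their products, as well as certain smooth perturbations of ellipsoids \cite{Iv}. For general bodies, Holmsen and Karasev \cite{HK} showed that the Carath\'eodory number can be infinite already in $\bR^3$. Thus Theorem~\ref{thm_main} cannot be obtained from a theorem of Carath\'eodory type. Instead, we place a few test points very close to a boundary point of the set and the others in its interior. The former restrict the normal of a separating ball, and the latter are handled by Helly's theorem in a face of the unit ball. The sharp bound $n+2$ comes from balancing these two groups of points. For this we use a comparison of the faces of two convex bodies and a theorem of Larman and Rogers \cite{LR} on boundary segments.

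\section{Definitions and notations}

Throughout, $(\bR^n,\|\cdot\|)$, $n\ge2$, is a Minkowski space with unit ball $B$ and origin $o$. By a \emph{ball} we mean a translate of $B$. We also use the standard scalar product $\la\cdot,\cdot\ra$, its norm $|\cdot|$, and its unit sphere $\bS^{n-1}$. Normals and orthogonality refer to this scalar product. We write $\INT$, $\CL$, $\BD$, $\CONV$, $\POS$ and $\CARD$ for interior, closure, boundary, convex hull, positive hull and cardinality.

As in \cite{JMR}, the \emph{ball hull} $\BH(S)$ of $S\subseteq\bR^n$ is the intersection of all balls containing $S$; it is $\bR^n$ if there are none. The set $S$ is \emph{b-convex} if $S=\BH(S)$. For $k\ge2$, it is \emph{$k$-spindle convex} if $\BH(G)\subseteq S$ whenever $G\subseteq S$ and $\CARD G\le k$. It is \emph{$\ast$-spindle convex} if this holds for all finite $G\subseteq S$. The smallest supersets of $S$ with these properties are denoted by $\SH_k(S)$ and $\SH_*(S)$. Clearly,
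\[
\CONV(S)\subseteq\SH_2(S)\subseteq\SH_3(S)\subseteq\ldots\subseteq\SH_*(S)=\bigcup_{G\subseteq S\ \mathrm{finite}}\BH(G)\subseteq\BH(S).
\]
A $k$-spindle convex set $S\ne\bR^n$ is convex and bounded, because any two of its points lie in a ball.

A \emph{convex body} $K$ is a non-empty compact convex set. Its support function is $h_K$, and $F(K,u)=\{x\in K:\la u,x\ra=h_K(u)\}$ is its face with outer normal $u$. Suppose that $\INT(K)\neq\emptyset$. A point $x\in\BD(K)$ is \emph{regular} if $K$ has only one outer unit normal $u$ at $x$. In that case
\begin{equation}\label{eq_regular}
\la u,d\ra<0\quad\Rightarrow\quad x+\varepsilon d\in\INT(K)\ \mbox{ for all small }\varepsilon>0.
\end{equation}
Almost all boundary points are regular with respect to the Hausdorff measure $\mathcal H^{n-1}$; see \cite[Section~2.2]{Sch}. We say that $u\in\bS^{n-1}$ is a \emph{fitting normal} of $K$ if there is a ball $B'\supseteq K$ with $h_{B'}(u)=h_K(u)$.

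\begin{lemma}\label{lem_fit}
Let $K$ be a convex body with interior points.
\begin{enumerate}[label=(\alph*)]
\item If $K$ is b-convex and $x\in\BD(K)$ is regular with normal $u$, then there is a ball $B'\supseteq K$ that has $x$ as a regular boundary point with normal $u$. In particular, $u$ is fitting.\label{fit_a}
\item If the regular points with fitting normal are dense in $\BD(K)$, then $K$ is b-convex.\label{fit_b}
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Proposition~1(a)]{JMR}, some ball $B'\supseteq K$ has $x$ on its boundary. Each normal of $B'$ at $x$ is a normal of $K$ at $x$. This gives \ref{fit_a}.

For \ref{fit_b}, let $z\notin K$. The set $\BD(K)\cap\INT(\CONV(K\cup\{z\}))$ is non-empty and open in $\BD(K)$. So it contains a regular point whose normal $u$ is fitting. Since that point is interior to $\CONV(K\cup\{z\})$, we have $\la u,z\ra>h_K(u)$. The ball belonging to $u$ contains $K$ and misses $z$.
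\end{proof}

\section{Separation near a boundary point}

Spindle convexity is used in the proof of the main theorem only through the following lemma.

\begin{lemma}\label{lem_probe}
Let $S\ne\bR^n$ be a $k$-spindle convex set with interior points, and let $x$ be a regular boundary point of $K=\CL(S)$ with normal $u$. Let $Y\subseteq\INT(K)$ be finite, let $E$ be a linear subspace of $u^\perp$, and let $w,t\in u^\perp$ be such that $x\pm t$ are regular boundary points of $K$ with normal $u$. Suppose that
\[
k\ge\CARD Y+\dim E+\begin{cases}1&\mbox{if }t=o,\\2&\mbox{if }t\ne o.\end{cases}
\]
Then there are $b\in B$ and $\nu\in\bS^{n-1}$ such that
\[
b+(Y-x)\subseteq B,\qquad [b-t,b+t]\subseteq F(B,\nu),\qquad \nu\perp E,\qquad \la\nu,w\ra\ge0.
\]
\end{lemma}

\begin{proof}
We assume that $x=o$ and put $d=\dim E$. Choose vectors $e_0,\ldots,e_d$ that span $E$ and have sum $o$. Let $\eta\in(0,1)$. By \eqref{eq_regular}, there is $\varepsilon\in(0,\eta)$ such that, with $p_i=\varepsilon(e_i-\eta^2u)$,
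\[
G:=Y\cup\{p_0+t,\,p_0-t,\,p_1,\ldots,p_d\}\subseteq\INT(K)\subseteq S.
\]
As $\CARD G\le k$, we have $\BH(G)\subseteq K$. The point $z=\varepsilon(\eta w+\eta^2u)$ is not in $K$. Hence some ball $B-b_\eta$ contains $G$ and misses $z$. By convexity it also contains $p_0$. Choose $\nu_\eta\in\bS^{n-1}$ with
\begin{equation}\label{eq_sep}
\la\nu_\eta,z+b_\eta\ra>h_B(\nu_\eta).
\end{equation}
Then $\la\nu_\eta,z-p_i\ra>0$, that is,
\begin{equation}\label{eq_ei}
\la\nu_\eta,e_i\ra<\eta\la\nu_\eta,w\ra+2\eta^2\la\nu_\eta,u\ra\qquad(i=0,\ldots,d).
\end{equation}
Summation over $i$ gives $\la\nu_\eta,w\ra>-2\eta$.

The points $b_\eta$ stay bounded, since $p_0+b_\eta\in B$. Let $(b,\nu)$ be an accumulation point of $(b_\eta,\nu_\eta)$ for $\eta\to0$. From $G+b_\eta\subseteq B$ we get $b+Y\subseteq B$ and $b\pm t\in B$. By \eqref{eq_sep}, $\la\nu,b\ra\ge h_B(\nu)$, and so $[b-t,b+t]\subseteq F(B,\nu)$. Moreover, $\la\nu,w\ra\ge0$, and \eqref{eq_ei} gives $\la\nu,e_i\ra\le0$ for all $i$. Since the $e_i$ have sum $o$, this means that $\nu\perp E$.
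\end{proof}

\section{Faces of convex bodies}

Large faces of $B$ make Helly's theorem expensive. The next statement shows that they almost always come with equally large faces of the set under consideration.

\begin{proposition}\label{prop_faces}
Let $K$ and $L$ be convex bodies in $\bR^n$, where $\INT(K)\ne\emptyset$. Then $\mathcal H^{n-1}$-almost every $x\in\BD(K)$ is regular and has a normal $u$ with
\[
\dim F(L,u)\le\dim F(K,u).
\]
\end{proposition}

\begin{proof}
For a convex body $M$ with interior points and a Borel set $\omega\subseteq\bS^{n-1}$, put $\tau(M,\omega)=\bigcup_{u\in\omega}F(M,u)$. Then $\mu_M(\omega)=\mathcal H^{n-1}(\tau(M,\omega))$ is the surface area measure of $M$. Its expansion into non-negative mixed area measures shows that
\begin{equation}\label{eq_mono}
\mu_{K+L'}\ge\mu_K\quad\mbox{ for every convex body }L';
\end{equation}
see \cite[Sections~4.2 and~5.1]{Sch}. We have to show that $\Omega=\{u:\dim F(L,u)>\dim F(K,u)\}$ is a null set for $\mu_K$.

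Fix an integer $N\ge1$. For an $N$-tuple $V=(V_1,\ldots,V_N)$ of closed Euclidean balls with rational centers and radii, let $\omega(V)$ be the set of all $u\in\bS^{n-1}$ such that
\begin{enumerate}[label=(\roman*)]
\item $F(L,u)\cap V_i\ne\emptyset$ for all $i$, and
\item the sets $F(K,u)+V_i$ are pairwise disjoint.
\end{enumerate}
Faces depend upper semicontinuously on $u$. Hence (i) is a closed condition, (ii) is an open one, and $\omega(V)$ is a Borel set. If $u\in\Omega$, then $F(L,u)$ contains a segment that is not parallel to the affine hull of $F(K,u)$. Distinct points $d_1,\ldots,d_N$ of this segment give disjoint compact sets $F(K,u)+d_i$. So $u\in\omega(V)$ for suitable small $V_i\ni d_i$. Therefore $\Omega$ is covered by countably many pairwise disjoint Borel sets, each contained in some $\omega(V)$.

Let $\omega\subseteq\omega(V)$ be one of them, $\omega\neq\emptyset$, and put $L_i=L\cap V_i$. By (i), every $u\in\omega$ satisfies
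\[
F(K+L_i,u)=F(K,u)+(F(L,u)\cap V_i)\subseteq F(K+L,u).
\]
Thus the $N$ sets $\tau(K+L_i,\omega)$ are contained in $\tau(K+L,\omega)$. By (ii), a point lying in two of them belongs to faces of $K+L$ with two different normals, so it is not regular. Such points form a null set. Using \eqref{eq_mono}, we obtain
\[
N\mu_K(\omega)\le\sum_{i=1}^N\mu_{K+L_i}(\omega)\le\mu_{K+L}(\omega).
\]
Summing over the sets $\omega$, we see that $\Omega$ lies in a Borel set of $\mu_K$-measure at most $\mu_{K+L}(\bS^{n-1})/N$. Now let $N\to\infty$.
\end{proof}

We also need the following theorem of Larman and Rogers \cite{LR}; see \cite{PZ} for further results in this direction.

\begin{proposition}[Larman and Rogers]\label{prop_LR}
Let $C\subseteq\bR^d$, $d\ge3$, be a convex body with interior points, and let $u\in\bS^{d-1}$. Consider the unit vectors $t\perp u$ for which $\BD(C)$ contains a proper segment parallel to $t$ that lies neither in $F(C,u)$ nor in $F(C,-u)$. These vectors form a set of $\mathcal H^{d-2}$-measure zero.
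\end{proposition}

All we shall use is that some unit vector $t\perp u$ lies outside this set.

\section{Recognition of ball convex bodies ``from inside''}

\begin{theorem}\label{thm_main}
Let $S$ be a subset with interior points of a Minkowski space $(\bR^n,\|\cdot\|)$, $n\ge2$.
\begin{enumerate}[label=(\alph*)]
\item If $S$ is $(n+2)$-spindle convex, then $\CL(S)$ is b-convex.\label{main_a}
\item If $\|\cdot\|$ is strictly convex and $S$ is $n$-spindle convex, then $\CL(S)$ is b-convex.\label{main_b}
\end{enumerate}
\end{theorem}

\begin{proof}
We can assume that $S\ne\bR^n$, so that $K=\CL(S)$ is a convex body. Let $x$ be a regular boundary point of $K$ with normal $u$, and put $m=\dim F(B,u)$. For $y\in\INT(K)$, the set
\[
A_y=\{b\in F(B,u): b+(y-x)\in B\}
\]
is compact and convex. If all $A_y$ have a common point $b$, then $K\subseteq B+(x-b)$, and $u$ is fitting. By Helly's theorem in the affine hull of $F(B,u)$, the normal $u$ is therefore fitting as soon as
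\begin{equation}\label{eq_helly}
\bigcap_{y\in Y}A_y\ne\emptyset\quad\mbox{ for all }Y\subseteq\INT(K)\mbox{ with }1\le\CARD Y\le m+1.
\end{equation}
Note also that, since $\la u,y-x\ra<0$ for $y\in\INT(K)$,
\begin{equation}\label{eq_bottom}
b+(y-x)\in B\quad\Rightarrow\quad b\notin F(B,-u).
\end{equation}

\emph{Proof of \ref{main_a}.} By Lemma~\ref{lem_fit}\ref{fit_b} and Proposition~\ref{prop_faces}, it is enough to show that $u$ is fitting when $m\le\dim F(K,u)$. Every supporting hyperplane at a relative interior point of $F(K,u)$ contains the whole face, including the regular point $x$. So all these points are regular with normal $u$, and we can assume that $x$ is one of them. Let $Y$ be as in \eqref{eq_helly}.

\textbf{Case 1: $m\le1$.} We apply Lemma~\ref{lem_probe} with $E=u^\perp$ and $w=t=o$. This is allowed, since $\CARD Y+\dim E+1\le n+2$. We get $\nu=\pm u$ and $b\in F(B,\nu)$ with $b+(Y-x)\subseteq B$. By \eqref{eq_bottom}, $\nu=u$, and \eqref{eq_helly} follows.

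\textbf{Case 2: $m\ge2$.} Let $M$ be an $m$-dimensional linear subspace such that $x+M$ lies in the affine hull of $F(K,u)$. Put $W=M+\bR u$ and $E=W^\perp$, and let $\pi$ be the orthogonal projection onto $W$. Since $\dim W=m+1\ge3$, Proposition~\ref{prop_LR} applies to $\pi(B)\subseteq W$. It gives $t\in M\setminus\{o\}$ such that every proper segment parallel to $t$ in the relative boundary of $\pi(B)$ lies in $F(\pi(B),u)$ or in $F(\pi(B),-u)$. We take $t$ so short that $x\pm t$ are in the relative interior of $F(K,u)$. Now
\[
\CARD Y+\dim E+2\le(m+1)+(n-1-m)+2=n+2.
\]
So Lemma~\ref{lem_probe}, with $w=o$, gives $b$ and $\nu\in W$ such that $b+(Y-x)\subseteq B$ and $[b-t,b+t]\subseteq F(B,\nu)$. Because $\nu\in W$, the segment $[\pi(b)-t,\pi(b)+t]$ lies in $F(\pi(B),\nu)$. By the choice of $t$, the point $\pi(b)$ is in $F(\pi(B),u)$ or in $F(\pi(B),-u)$. Hence $b$ is in $F(B,u)$ or in $F(B,-u)$. The latter is excluded by \eqref{eq_bottom}, and \eqref{eq_helly} follows again.

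\emph{Proof of \ref{main_b}.} Here $F(B,u)=\{b_0\}$ is a singleton. Let $y\in\INT(K)$ and $s=y-x$. By \eqref{eq_helly} and Lemma~\ref{lem_fit}\ref{fit_b}, it suffices to show that $b_0+s\in B$. Assume the contrary.

Then the line $b_0+\bR s$ misses $Z=B\cap(B-s)$. Indeed, if $b_0+\lambda s\in Z$, then $\lambda\ge0$, because $\la u,s\ra<0$. So $b_0+s$ would lie between the points $b_0$ and $b_0+(\lambda+1)s$ of $B$. Consequently, there is a non-zero vector $e\perp s$ with
\begin{equation}\label{eq_e}
\la e,b-b_0\ra>0\quad\mbox{ for all }b\in Z.
\end{equation}
The vectors $u$ and $e$ are linearly independent, since $\la u,s\ra\ne0$. We apply Lemma~\ref{lem_probe} with
\[
Y=\{y\},\qquad E=\{u,e\}^\perp,\qquad w=\la e,u\ra u-e,\qquad t=o,
\]
which requires $1+(n-2)+1=n$ points. We obtain $b\in Z$ and an outer unit normal $\nu=\alpha u+\beta e$ of $B$ at $b$ with $\la\nu,w\ra\ge0$. As $\la u,w\ra=0$ and $\la e,w\ra<0$, we have $\beta\le0$. From $b+s\in B$ we get $0\ge\la\nu,s\ra=\alpha\la u,s\ra$, so $\alpha\ge0$. Finally,
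\[
0\le\la\nu,b-b_0\ra=\alpha\la u,b-b_0\ra+\beta\la e,b-b_0\ra.
\]
Here $\la e,b-b_0\ra>0$ by \eqref{eq_e}, and $\la u,b-b_0\ra<0$, since $b\ne b_0$. This forces $\alpha=\beta=0$, a contradiction.
\end{proof}

\begin{remark}
The proof does not use the symmetry of $B$. So Theorem~\ref{thm_main} holds for the translates of any convex body with interior points, that is, in the generalized Minkowski spaces of \cite[Section~8.2]{JMR}. Moreover, the argument of Case~1 alone, with $\CARD Y\le n$, gives part \ref{main_a} with $2n$ in place of $n+2$. Propositions~\ref{prop_faces} and~\ref{prop_LR} are needed only for the sharp bound.
\end{remark}

\begin{corollary}\label{cor_equiv}
For a closed set $S$ with interior points in an $n$-dimensional Minkowski space, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $S$ is b-convex.
\item $S$ is $\ast$-spindle convex.
\item $S$ is $(n+2)$-spindle convex.
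\end{enumerate}
If the norm is strictly convex, then an arbitrary closed set is b-convex if and only if it is $n$-spindle convex.
\end{corollary}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are trivial, and Theorem~\ref{thm_main} gives (iii)$\Rightarrow$(i). For the last claim, note that sets with at most one point are b-convex. Every other $n$-spindle convex set in a strictly convex space has interior points, by \cite[Proposition~2]{JMR}.
\end{proof}

We also obtain a substitute for the missing theorem of Carath\'eodory. Ball hulls can be built by repeatedly taking hulls of boundedly many points.

\begin{corollary}
If a subset $S$ of an $n$-dimensional Minkowski space is not contained in a hyperplane, then
\[
\BH(S)=\CL(\SH_{n+2}(S)).
\]
If the norm is strictly convex, then $\BH(S)=\CL(\SH_n(S))$ for every set $S$.
\end{corollary}

\begin{proof}
The right-hand sides lie between $S$ and $\BH(S)$. They are b-convex by Theorem~\ref{thm_main}, where in the strictly convex case we argue as in Corollary~\ref{cor_equiv}.
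\end{proof}

\section{Sharpness of the bounds}

In the plane, two points always suffice \cite{LNT}. In all higher dimensions, neither bound of Theorem~\ref{thm_main} can be lowered. We write $x=(\xi_1,\ldots,\xi_n)$, denote the standard basis by $e_1,\ldots,e_n$, and put $\one=(1,\ldots,1)$.

\begin{example}\label{ex_poly}
For every $n\ge3$, there are a polyhedral norm on $\bR^n$ and a polytope $S$ with interior points that is $(n+1)$-spindle convex, but not b-convex.
\end{example}

\begin{proof}
We use the linear functionals
\[
\sigma(x)=\xi_1+\ldots+\xi_n,\qquad \ell_j^\lambda(x)=\sigma(x)-\lambda\xi_j\quad(j=1,\ldots,n),
\]
where $\lambda$ is one of the numbers $\alpha=n-\frac32$ and $\beta=\frac54$. Note that $1<\beta<\alpha<n$ and
\begin{equation}\label{eq_ell}
\sum_{j=1}^n\ell_j^\lambda=(n-\lambda)\sigma,\qquad
\ell_j^\beta=\Big(1-\frac\beta\alpha\Big)\sigma+\frac\beta\alpha\,\ell_j^\alpha,\qquad 1-\frac\beta\alpha\ge\frac16.
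\end{equation}

\emph{Step 1. The unit ball.} On the cube $[-1,1]^n$, the functionals $\ell_j^\alpha$ and $\ell_j^\beta$ attain their maxima only at the vertex $v_j=\one-2e_j$. The vertices $\pm\one,\pm v_1,\ldots,\pm v_n$ are distinct, because $n\ge3$. For small $\delta>0$, the polytope
\[
P=\{x\in[-1,1]^n:|\ell_j^\lambda(x)|\le(1-\delta)\ell_j^\lambda(v_j)\mbox{ for all }j\mbox{ and }\lambda\in\{\alpha,\beta\}\}
\]
differs from the cube only near the points $\pm v_j$. Each of the functionals $\pm\xi_j$, $\ell_j^\alpha$, $\ell_j^\beta$ attains its maximum over $P$ on a facet. For large $R$, we define
\[
B=\{x\in RP:|\sigma(x)|\le nR-n+\tfrac12\}.
\]
Every ball has the form $B_d=B+d-R\one$ with $d\in\bR^n$. It satisfies
\begin{equation}\label{eq_Bd}
B_d\subseteq\{x:x\le d\},\qquad\max_{B_d}\sigma=\sigma(d)-n+\tfrac12,
\end{equation}
where vectors are compared coordinatewise. Let $Q=[-2,1]^n$. We fix $R$ so large that the following hold.
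\begin{enumerate}[label=(\roman*)]
\item If $\ell$ is one of $\pm\xi_j$, $\ell_j^\alpha$, $\ell_j^\beta$ and $\gamma\in\ell(Q)$, then some ball contains $Q\cap\{\ell\le\gamma\}$ and is contained in $\{\ell\le\gamma\}$.
\item If $d\in[\frac12,1]^n$, then $B_d\cap Q=\{x\in Q:x\le d,\ \sigma(x)\le\sigma(d)-n+\frac12\}$.
\end{enumerate}
For (i), take a relative interior point $p$ of the facet of $P$ belonging to $\ell$. In a neighborhood of $Rp$ of size proportional to $R$, the body $B$ coincides with a half-space. For (ii), note that $P$ coincides with the cube near $\one$.

\emph{Step 2. The polytope $S$.} Put $\eta=\frac1{12n}$ and
\[
K=\{x\in Q:\ell_j^\alpha(x)\le\eta\mbox{ for all }j\},\qquad S=\{x\in K:\sigma(x)\le0\}.
\]
By (i), $K$ is b-convex. Since $o\in\INT(K)$, the origin is a regular boundary point of $S$, with normal in direction $\one$.

Let $y_i$ have $i$-th coordinate $1$ and all other coordinates $-2$. Then $\sigma(y_i)=-2\alpha$ and $\ell_j^\alpha(y_i)\le0$ for all $j$, so $y_i\in S$. By \eqref{eq_Bd}, a ball $B_d\supseteq S$ satisfies $d\ge\one$ and hence $\max_{B_d}\sigma\ge\frac12$. So the normal of $S$ at $o$ is not fitting. By Lemma~\ref{lem_fit}\ref{fit_a}, $S$ is not b-convex.

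\emph{Step 3. Two estimates.} Put $U_i=\{x\in S:\xi_i>\frac12\}$. Every $x\in S$ satisfies $\xi_j\ge(\sigma(x)-\eta)/\alpha$ for all $j$. A point $x$ in two of the sets $U_i$ would give
\[
\sigma(x)>1+\frac{n-2}{\alpha}(\sigma(x)-\eta),\quad\mbox{ i.e., }\quad\frac{\sigma(x)}2>\alpha-(n-2)\eta>0.
\]
So the sets $U_i$ are pairwise disjoint. Similarly, $x\in U_i$ gives
\[
\sigma(x)>\frac12+\frac{n-1}{\alpha}(\sigma(x)-\eta),\quad\mbox{ i.e., }\quad\sigma(x)<-\alpha+2(n-1)\eta<-1.
\]
By \eqref{eq_ell}, we obtain $\ell_j^\beta(x)<-\frac16+\eta<-\frac1{12}$ for all $j$. On the other hand, let $z\in K\setminus S$. The numbers $\ell_j^\alpha(z)$ are at most $\eta$ and have a positive sum. So each of them exceeds $-(n-1)\eta$, and \eqref{eq_ell} gives $\ell_j^\beta(z)>-\frac1{12}$. Hence
\begin{equation}\label{eq_far}
\ell_j^\beta(x)<\ell_j^\beta(z)\quad\mbox{ for all }j,\ x\in U_1\cup\ldots\cup U_n\mbox{ and }z\in K\setminus S.
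\end{equation}

\emph{Step 4. Verification of $(n+1)$-spindle convexity.} Let $G\subseteq S$ with $\CARD G\le n+1$. Since $\BH(G)\subseteq K$, we have to separate each $z\in K\setminus S$ from $G$ by a ball. If $G$ misses some $U_i$, we take $d=\one-\frac12e_i$. By (ii), $B_d$ contains $G$ and misses $z$.

Otherwise, $G\subseteq U_1\cup\ldots\cup U_n\cup\{p\}$ for some $p\in S$, because the $U_i$ are disjoint. As $\sigma(p)\le0<\sigma(z)$, the first identity in \eqref{eq_ell} gives an index $j$ with $\ell_j^\beta(p)<\ell_j^\beta(z)$. Together with \eqref{eq_far}, this yields $\max_G\ell_j^\beta<\ell_j^\beta(z)$. Now (i) provides the required ball.
\end{proof}

\begin{example}\label{ex_strict}
Let $n\ge3$, write $x'=(\xi_1,\ldots,\xi_{n-1})$, and consider the strictly convex norm
\[
\|x\|=\max\Big\{|x|,\ \frac{|x|+|x'|}4+|\xi_n|\Big\}.
\]
Then $S=\{x:|x|\le\frac12\}$ is $(n-1)$-spindle convex, but not b-convex.
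\end{example}

\begin{proof}
Both terms of the maximum are strictly convex norms, hence so is $\|\cdot\|$. We have $\frac45e_n\in B\subseteq\{x:5\xi_n+|x'|\le4\}$. So $F(B,e_n)$ consists of the single point $\frac45e_n$, which is not regular. By Lemma~\ref{lem_fit}\ref{fit_a}, $S$ is not b-convex.

Let $G\subseteq S$ with $1\le\CARD G\le n-1$, and let $z\notin S$. There is a unit vector $a\perp e_n$ such that $\la a,\cdot\ra$ has a constant value $\gamma$ on $G$, since this imposes at most $n-1$ linear conditions. Replacing $a$ by $-a$ if necessary, we have $\la a,z\ra\ge\gamma$. Choose $s>0$ with $\frac14+2s\gamma+s^2=1$. Then $|z+sa|>1$, whereas $|p+sa|\le1$ for all $p\in G$. Moreover, the last coordinate of $p+sa$ lies in $[-\frac12,\frac12]$, so that $p+sa\in B$. Thus $B-sa$ contains $G$ and misses $z$.
\end{proof}

By Theorem~\ref{thm_main}\ref{main_b}, the set from Example~\ref{ex_strict} is not $n$-spindle convex. Taking $n=k+1$, we obtain a positive answer to \ref{q4}.

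\begin{corollary}
For every $k\ge2$, some strictly convex Minkowski space of dimension $k+1$ contains a convex body that is $k$-spindle convex, but not $(k+1)$-spindle convex.
\end{corollary}

\section{A characterization of generating unit balls}

The unit ball $B$ is a \emph{generating set} if every b-convex body $K$ is a summand of $B$, that is, $B=K+L$ for some convex body $L$. Part \ref{gen_a} of the next theorem belongs to the folklore of generating sets (cf.\ \cite{BP,LNT}), and we include its short proof. The point of the theorem is the converse \ref{gen_b}.

\begin{theorem}\label{thm_gen}
Let $(\bR^n,\|\cdot\|)$ be a Minkowski space.
\begin{enumerate}[label=(\alph*)]
\item If $B$ is a generating set, then every closed $2$-spindle convex set is b-convex.\label{gen_a}
\item If $B$ is smooth and strictly convex, and every closed $2$-spindle convex set is b-convex, then $B$ is a generating set.\label{gen_b}
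\end{enumerate}
\end{theorem}

\begin{proof}
For \ref{gen_a}, let $S$ be a $2$-spindle convex body and put $g=h_B-h_S$. Given $u_1,u_2\ne o$, choose $y_i\in F(S,u_i)$ and put $P=\BH(\{y_1,y_2\})\subseteq S$. The function $h_B-h_P$ is sublinear, it majorizes $g$, and it agrees with $g$ at $u_1$ and $u_2$. Hence $g(u_1+u_2)\le g(u_1)+g(u_2)$. So $B=S+L$ for some convex body $L$, and $S=\bigcap_{p\in L}(B-p)$.

For \ref{gen_b}, let $b:\bS^{n-1}\to\BD(B)$ be the homeomorphism given by $F(B,\nu)=\{b(\nu)\}$. Suppose that some b-convex body $K$ is not a summand of $B$. Then $K$ does not slide freely in $B$; see \cite[Section~3.2]{Sch}. After a translation, there are $u\in\bS^{n-1}$ and $y\in K$ such that $o\in F(K,u)$ and $b(u)+y\notin B$. As $K$ is not a ball, \cite[Proposition~2]{JMR} shows that its circumradius is less than $1$. Thus $0<\|y\|<2$. We replace $K$ by its subset $\BH(\{o,y\})$, which has interior points by the same proposition.

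\emph{Step 1. A change of $u$.} Put
\[
C=\{\nu:b(\nu)+y\in B\},\qquad C_0=\{\nu:b(\nu)+y\in\INT(B)\}.
\]
The set $C$ is compact, $u\notin C$, and $\la\nu,y\ra<0$ for $\nu\in C$. The open set $C_0$ is dense in $C$. Indeed, if $b(\nu)+y=b(\nu')$, then $\nu'\ne\pm\nu$, so $\BD(B)$ and $\BD(B)-y$ cross transversally at $b(\nu)$.

We claim that $u\in\POS(C)$. Otherwise there is $d$ with $\la u,d\ra>0$ and $\la\nu,d\ra<0$ for all $\nu\in C$. For $\varepsilon>0$ we have $\varepsilon d\notin K$, so some ball contains $o$ and $y$ and misses $\varepsilon d$. A unit vector $\nu_\varepsilon$ separating $\varepsilon d$ from this ball satisfies $\la\nu_\varepsilon,d\ra>0$. For $\varepsilon\to0$, these vectors accumulate at some $\nu\in C$ with $\la\nu,d\ra\ge0$, a contradiction.

Hence, after a small perturbation of $u$ that preserves $u\notin C$, we can assume that
\[
u=\lambda_1\nu_1+\ldots+\lambda_n\nu_n,\qquad\lambda_i>0,
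\]
with linearly independent $\nu_1,\ldots,\nu_n\in C_0$.

\emph{Step 2. Balls touching $K$ at $o$.} For $\nu\in C$, we have $K\subseteq B-b(\nu)$. In particular, $\la\nu_i,p\ra\le0$ for $p\in K$. So there is $\kappa>0$ with $\la u,p\ra\le-\kappa|p|$ for all $p\in K$. Since $B$ is smooth, we find $\delta\in(0,|y|)$ such that
\begin{equation}\label{eq_delta}
p\in K,\ 0<|p|\le\delta\quad\Rightarrow\quad p\in\INT(B-b(u)).
\end{equation}
Moreover,
\begin{equation}\label{eq_nui}
K\setminus\{o\}\subseteq\INT(B-b(\nu_i))\qquad(i=1,\ldots,n).
\end{equation}
To see this, let $p\in K$ and $b(\nu_i)+p=b(\nu')$. For all $\nu$ near $\nu_i$ we have $b(\nu)+p\in B$, hence $\la\nu',b(\nu)\ra\le\la\nu',b(\nu_i)\ra$. Thus $\la\nu',\cdot\ra$ has a local maximum on $\BD(B)$ at $b(\nu_i)$. This gives $\nu'=\nu_i$ and $p=o$.

\emph{Step 3. Cutting off the tip of $K$.} For $\varepsilon>0$, put
\[
B_\varepsilon=B-b(u)-\varepsilon u,\qquad T_\varepsilon=\{p\in K:|p|<\delta,\ p\notin B_\varepsilon\},\qquad S_\varepsilon=K\setminus T_\varepsilon.
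\]
The set $S_\varepsilon$ is closed and contains $y$. By \eqref{eq_delta}, $T_\varepsilon$ shrinks to $o$ as $\varepsilon\to0$.

Assume that $S_\varepsilon$ fails to be $2$-spindle convex for a sequence $\varepsilon\to0$. Then there are $p,q\in S_\varepsilon$ and $z\in T_\varepsilon\cap\BH(\{p,q\})$, all depending on $\varepsilon$, and $z\to o$. Since $z\notin B_\varepsilon$, we can assume that $q\notin B_\varepsilon$, so $|q|\ge\delta$. By \eqref{eq_nui} and compactness, $q$ is an interior point of $B-b(\nu_i)+z$ for all $i$ and small $\varepsilon$. This ball has $z$ on its boundary. If $p$ were an interior point as well, a small shift of the ball would separate $z$ from $\{p,q\}$. Therefore
\begin{equation}\label{eq_p}
b(\nu_i)+(p-z)\notin\INT(B)\qquad(i=1,\ldots,n).
\end{equation}
By \eqref{eq_nui}, this implies $p\to o$, and hence $p\in B_\varepsilon$ for small $\varepsilon$. Passing to a subsequence, let $(p-z)/|p-z|\to d$. From \eqref{eq_p} and smoothness we get $\la\nu_i,d\ra\ge0$ for all $i$, so $\la u,d\ra>0$. On the other hand, a unit vector $\nu_\varepsilon$ separating $z$ from $B_\varepsilon$ satisfies $\la\nu_\varepsilon,p-z\ra<0$, and $\nu_\varepsilon\to u$ by smoothness. This gives $\la u,d\ra\le0$, a contradiction. So $S_\varepsilon$ is $2$-spindle convex for small $\varepsilon$.

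Finally, fix $p\in\INT(K)$ with $|p|<\delta$. For small $\varepsilon$ we have $p\in\INT(B_\varepsilon)$ and $o,y\notin B_\varepsilon$. The segment $[o,p]$ meets $\BD(B_\varepsilon)$ in a point $x\in\INT(K)$, near which $S_\varepsilon$ coincides with $B_\varepsilon$. By strict convexity, $B_\varepsilon$ is the only ball with the same outer normal at $x$. It misses $y\in S_\varepsilon$. By Lemma~\ref{lem_fit}\ref{fit_a}, $S_\varepsilon$ is not b-convex.
\end{proof}

\section{Sets that are not closed or have no interior points}

It remains to discuss \ref{q1}, \ref{q2} and \ref{q3} for arbitrary sets. A single three-dimensional space settles \ref{q1} and \ref{q3}.

\begin{example}\label{ex_cone}
Let $A_0=\{\pm(\cos\frac1j,\sin\frac1j):j=1,2,\ldots\}$, $A=A_0\cup\{\pm(1,0)\}$ and $N=A\times\{-1,1\}$. We equip $\bR^3$ with the norm $\|x\|=\max_{\nu\in N}\la\nu,x\ra$.
\begin{enumerate}[label=(\alph*)]
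\item For the circle $\Gamma=\{(\xi_1,\xi_2,0):\xi_1^2+\xi_2^2=\frac14\}$, none of the sets $\SH_2(\Gamma)$, $\SH_3(\Gamma),\ldots$ and $\SH_*(\Gamma)$ is closed.\label{cone_a}
\item For every $k\ge2$, there is a $k$-spindle convex set with interior points that is not $\ast$-spindle convex.\label{cone_b}
\end{enumerate}
\end{example}

\begin{proof}
The set $N$ is compact, countable and symmetric. Let $a\in A_0$ and $\nu=(a,\pm1)$. Since $a$ is isolated in $A$, there is $c>0$ such that
\begin{equation}\label{eq_facet}
\la\nu,\tfrac12\nu\ra=1,\qquad\la\nu',\tfrac12\nu\ra\le1-c\quad\mbox{ for }\nu'\in N\setminus\{\nu\}.
\end{equation}
Thus $\frac12\nu$ is a relative interior point of a facet of $B$ with normal $\nu$.

For \ref{cone_a}, we show that $v=\frac12e_3$ lies in $\CL(\SH_2(\Gamma))$, but not in $\SH_*(\Gamma)$. A finite set $G\subseteq\Gamma$ omits the point $(\frac12a,0)$ for some $a\in A_0$. With $\nu=(a,1)$, we have $\max_G\la\nu,\cdot\ra<\frac12$ and $G\subseteq\frac12B$. By \eqref{eq_facet}, the ball $B-\frac14\nu-\varepsilon e_3$ contains $G$ for small $\varepsilon>0$, and it misses $v$. Hence $v\notin\SH_*(\Gamma)$.

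Each ball is an intersection of half-spaces with normals in $N$. Therefore, for $p,t\in\bR^3$,
\begin{equation}\label{eq_bulge}
\BH(\{p-t,p+t\})\supseteq p+\rho(t)B,\qquad\mbox{where }\rho(t)=\min_{\nu\in N}|\la\nu,t\ra|.
\end{equation}
Taking $p=o$ and $t=\frac12e_1$, we see that $K=\CL(\SH_2(\Gamma))$ has interior points. Let $x$ be a regular boundary point of $K$, and assume that its normal $u$ is parallel to no element of $N$. As $N$ is countable and compact, there is $t\perp u$ with $\rho(t)>0$. Fix $\delta>0$ with $\delta\|u\|<\rho(t)$. For small $\varepsilon$, the points $x+\varepsilon(\pm t-\delta u)$ are in $\INT(K)\subseteq\SH_2(\Gamma)$. By \eqref{eq_bulge}, their ball hull has $x$ as an interior point, which is impossible.

So $K$, being the intersection of its supporting half-spaces at regular points, is an intersection of half-spaces $\{\la\nu,\cdot\ra\le\gamma\}$ with $\nu\in N$. Each of them contains $\Gamma$. Hence $\gamma\ge\frac12\ge\la\nu,v\ra$, and $v\in K$.

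For \ref{cone_b}, choose a finite symmetric set $A_1\subseteq A_0$ with more than $2k$ elements. Consider the bipyramid
\[
P=\{x:\la\nu,x\ra\le\mu\mbox{ for all }\nu\in A_1\times\{-1,1\}\}
\]
with apex $v=\mu e_3$. By \eqref{eq_facet}, the following holds for small $\mu>0$. For each compact $G\subseteq P$ and each $\nu\in A_1\times\{-1,1\}$, some ball contains $G$ and lies in the half-space $\{\la\nu,\cdot\ra\le\max_G\la\nu,\cdot\ra\}$. In particular, $P$ is b-convex.

Put $S=P\setminus\{v\}$. Each point of $S$ lies on at most two of the facets through $v$. So a set $G\subseteq S$ of at most $k$ points misses one of these facets, and $v\notin\BH(G)$. Thus $S$ is $k$-spindle convex. However, let $G$ be the vertex set of the polygon $P\cap\{\xi_3=0\}$. This polygon contains the disc of radius $\mu$ about $o$. Hence $\max_G\la\nu,\cdot\ra\ge\mu\ge\la\nu,v\ra$ for all $\nu\in N$, and $v\in\BH(G)$.
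\end{proof}

For $n\le3$, every closed $\ast$-spindle convex set is b-convex by \cite[Theorem~2 and Remark~3]{JMR}. Our last example shows that this is the exact range of dimensions in which \ref{q2} has a positive answer. As in \cite[Example~2]{JMR}, we exploit the fact that two-dimensional sections of a four-dimensional unit ball can vary discontinuously.

\begin{example}\label{ex_four}
For every $n\ge4$, there is a norm on $\bR^n$ for which a two-dimensional closed disc is $\ast$-spindle convex, but not b-convex.
\end{example}

\begin{proof}
It suffices to treat $n=4$. For larger $n$, one multiplies the unit ball by a cube, which does not change the ball hulls of subsets of $\bR^4\times\{o\}$ that lie in a ball.

\emph{Step 1. The unit ball.} Let $D\subseteq\bR^2$ be the Euclidean unit disc and $e=(0,1)$. For $i=0,1,\ldots$, put $\tau_i=2^{-i}$ and $a_i=(\cos\frac{\tau_i}2,\sin\frac{\tau_i}2)$. Choose $\varepsilon_i>0$ so small that the caps $C_i=\{x\in D:\la a_i,x\ra>1-\varepsilon_i\}$ and their negatives are pairwise disjoint and miss $\pm e$. Define
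\begin{align*}
D_i&=D\setminus(C_i\cup-C_i),&T_i&=\{(\pm\tau_i,\pm(1-\tau_i^2))\},\\
D_\infty&=\CONV(D\cup\{\pm2e\}),&T_\infty&=\{(0,\pm1)\},
\end{align*}
with all choices of signs. Note that $h_{D_\infty}(\pm a_i)=1$ for all $i$. The set $T=\bigcup_{0\le i\le\infty}T_i$ is compact, and all its points are extreme points of $\Pi=\CONV(T)$. We put
\[
B=\CONV\Big(\bigcup_{0\le i\le\infty}D_i\times T_i\Big)\subseteq D_\infty\times\Pi.
\]
The union is compact and symmetric, and it spans $\bR^4$. So $B$ is the unit ball of a norm. We consider the disc $S=D\times\{o\}$.

\emph{Step 2. The disc $S$ is $\ast$-spindle convex.} Let $s\in T_i$, $i<\infty$. Since $s$ is extreme in $\Pi$, the section of $B$ over $\pm s$ is $D_i$, and $(\Pi+s)\cap(\Pi-s)=\{o\}$. Therefore
\[
D_i\times\{o\}=(B+(o,s))\cap(B-(o,s))
\]
is b-convex. Every finite subset of $S$ lies in one of these subsets of $S$.

\emph{Step 3. The disc $S$ is not b-convex.} We show that every ball containing $S$ contains $(\frac87e,o)$. Suppose that $S+(c,s)\subseteq B$. Then $D+c\subseteq D_\infty$. So $\la a_i,c\ra=0$ for all $i$, and $c=o$. Thus $(a_i,s)\in B$ for all $i<\infty$. The functional $(x,s')\mapsto\la a_i,x\ra$ is at most $1$ on $B$ and less than $1$ on $D_i\times T_i$. It follows that
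\begin{equation}\label{eq_depth}
s\in\CONV(T\setminus T_i)\qquad(i=0,1,\ldots).
\end{equation}
By symmetry we can write $s=(\xi,1-\delta)$ with $\xi\ge0$ and $0\le\delta\le1$. For $i=0$, condition \eqref{eq_depth} gives $\xi\le\frac12$. For $i\ge1$, the line through the upper points of $T$ with abscissae $\tau_{i-1}$ and $\tau_{i+1}$ gives
\[
\delta\ge\tfrac52\tau_i\xi-\tau_i^2.
\]
If $\xi>0$, we can choose $i\ge1$ with $\frac34<\tau_i/\xi\le\frac32$. In any case we obtain $\delta\ge\frac{21}{16}\xi^2$.

On the other hand, $\Pi$ contains all points $(\zeta_1,\zeta_2)$ with $|\zeta_2|\le1-\frac98\zeta_1^2$. Indeed, its upper edge over $[\tau,2\tau]$, $\tau=\tau_i$, lies on the line $\zeta_2=1-3\tau\zeta_1+2\tau^2$, and $3\tau\zeta_1-2\tau^2\le\frac98\zeta_1^2$. Hence $s'=(\frac76\xi,1-\frac76\delta)$ is in $\Pi$, because
\[
\tfrac76\delta\ge\tfrac98\big(\tfrac76\xi\big)^2\qquad\mbox{and}\qquad1-\tfrac76\delta\ge-\tfrac16\ge-1+\tfrac98\big(\tfrac76\xi\big)^2.
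\]
As $e\in D_i$ for all $i\le\infty$, we have $(e,s')\in B$. Finally,
\[
\big(\tfrac87e,s\big)=\tfrac67\,(e,s')+\tfrac17\,\big(2e,(0,1)\big)\in B.\qedhere
\]
\end{proof}

\section{Open questions}

\subsection{The number of points for a given norm}
For a Minkowski space $X$, let $k(X)$ be the least $k\ge2$ such that all closed $k$-spindle convex sets with interior points are b-convex. We have shown that the maximum of $k(X)$ in dimension $n\ge3$ is $n+2$, and that it is $n$ for strictly convex spaces. What is the maximum for smooth spaces? For a polyhedral norm, how can $k(X)$ be read off from the unit ball?

\subsection{Two points}
Does $k(X)=2$ imply that the unit ball is a generating set, without the assumptions of smoothness and strict convexity made in Theorem~\ref{thm_gen}\ref{gen_b}?

\end{document}
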